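# Local moves on high dimensional knots and the nonexistence of an unknotting operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every 1-knot can be untied by crossing changes. Ogasa asked whether $n$-knots in $S^{n+2}$, $n\ge2$, also have an unknotting operation. He also asked whether the product of the crossing change with a circle is such an operation for 2-knots.

We prove that, for every $n\ge 2$, no finite set of oriented moves supported in a ball unties all $n$-knots. For $n\ge3$ we prove the same for moves supported in arbitrary compact manifolds, and even for all cut-and-paste operations of bounded complexity that respect the meridian class. It follows that Matveev's theorem on Borromean surgery has no analogue in dimension five or more. We answer the second question negatively, and we determine for which sets of twisting numbers the twist-spun knots can be untied by finitely many moves in a ball.

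## 1. Introduction and main results

Let $K$ be an *$n$-knot*, that is, a smooth oriented submanifold of $S^{n+2}$ homeomorphic to $S^n$. If $n=1$, then $K$ can be untied by crossing changes, and many theorems can be proved one move at a time. An example is Ogasa's theorem [9] that two 1-knots with the same Arf invariant arise as the intersection of two 3-spheres in $S^5$. Its proof realizes pass-moves by ambient surgery and then applies Kauffman's classification of knots up to pass-moves [4].

Ogasa later introduced ribbon-moves and other moves on high dimensional knots (see [10], [5]). In [12] he lists two open problems. Do $n$-knots have an explicit unknotting operation for $n\ge2$? Do cross-ring-moves untie every 2-knot? We take an explicit operation to mean a finite list of moves in the following sense.

**Definition.** A *move* is a triple $(U,T_+,T_-)$ with the following properties.

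1. $U$ is a compact oriented $(n+2)$-manifold.
2. $T_\pm\subset U$ are compact, oriented, properly embedded $n$-manifolds with the same oriented boundary.
3. The cycle $T_+-T_-$ is zero in $H_n(U;\mathbb Z)$.

The move is *local* if $U$ is a ball. In that case (3) is automatic.

Closed oriented $n$-manifolds $K_\pm\subset S^{n+2}$ *differ by the move* if, for some orientation preserving embedding $U\subset S^{n+2}$, we have $K_\pm\cap U=T_\pm$, and $K_+$ and $K_-$ coincide as oriented manifolds outside $U$. Given a set $\mathcal M$ of moves, two $n$-knots are *$\mathcal M$-equivalent* if they are joined by a chain of $n$-knots in which neighbours are isotopic or differ by a move of $\mathcal M$.

**Theorem 1.1.** *Let $n\ge2$, and let $\mathcal M$ be a finite set of local moves. Then there are infinitely many $\mathcal M$-equivalence classes of $n$-knots.*

*Moreover, there is an $n$-knot $K$ with the following property. Suppose that moves of $\mathcal M$ change $K$ into the trivial knot through arbitrary closed oriented submanifolds. Then, for each $j$ with $1\le j\le n-1$, one of these submanifolds has nonzero $j$-th Betti number.*

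**Theorem 1.2.** *Let $n\ge3$, and let $\mathcal M$ be any finite set of moves. Then there are infinitely many $\mathcal M$-equivalence classes of $n$-knots.*

**Note.** Some restriction on the intermediate submanifolds is necessary. Without one, finitely many local moves suffice, since one can remove the handles of a Seifert hypersurface one at a time (compare [3]). Condition (3) is also necessary. Otherwise we could take $U=S^n\times D^2$ to be a tubular neighbourhood of the knot and replace its core by a small trivial sphere.

Theorem 1.2 is a case of a result in which the gluing maps are arbitrary and the ambient manifold may change. For a space $X$ with a class $\xi\in H^1(X;\mathbb Z)$, let $\widetilde X$ denote the associated $\mathbb Z$-cover.

**Definition.** A pair $(X,\xi)$, with $X$ a compact manifold, is *admissible* if $H_1(\widetilde X;\mathbb Q)$ and $H_2(\widetilde X;\mathbb Q)$ are finite dimensional. Two pairs $(X_\pm,\xi_\pm)$ differ by a *surgery of complexity at most $c$* if the following hold.

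1. $X_\pm=A\cup B_\pm$, where $A$ and $B_\pm$ are compact codimension zero submanifolds meeting along a hypersurface $\Sigma$.
2. Each pair $(B_\pm,\Sigma)$ has a triangulation with at most $c$ simplices. The two triangulations need not agree on $\Sigma$.
3. $\xi_+|_A=\xi_-|_A$.

**Theorem 1.3.** *Let $n\ge3$ and $c\ge1$. There are $n$-knots $K_0,K_1,K_2,\dots$, with $K_0$ trivial, such that no two of their exteriors are joined, through admissible pairs, by surgeries of complexity at most $c$. The same holds for the closed manifolds obtained by surgery on these knots.*

Matveev [7] proved that closed oriented 3-manifolds with the same homology and linking form are related by Borromean surgeries. In particular, surgeries of one fixed complexity join $S^1\times S^2$ to every homology $S^1\times S^2$, without changing the homology on the way. Theorem 1.3 gives the opposite conclusion in high dimensions.

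**Corollary 1.4.** *Let $m\ge5$ and $c\ge1$. There is a homology $S^1\times S^{m-1}$ that cannot be reached from $S^1\times S^{m-1}$ by surgeries of complexity at most $c$ through homology $S^1\times S^{m-1}$'s, each equipped with a generator of $H^1$.*

We return to 2-knots. Let $\tau^kJ$ be the $k$-twist spin of a 1-knot $J$ [13]. The *cross-ring-move* of [12] is the product of the crossing change with a circle, supported in $U=S^1\times D^3$. Ogasa observed there that it unties all twist-spun knots.

**Theorem 1.5.** *(1) Let $\mathcal S\subset\mathbb Z$. The knots $\tau^kJ$, with $k\in\mathcal S$ and $J$ arbitrary, can all be untied by one finite set of local moves if and only if $\mathcal S$ is finite.*

*(2) There are smooth 2-knots in $S^4$ that cannot be untied by cross-ring-moves. Every Cappell–Shaneson 2-knot in $S^4$ is an example.*

The closest earlier results concern particular moves. Ogasa proved that ribbon-moves preserve the $\mu$-invariant [10]. He also proved that they preserve the $\mathbb Z$-torsion of the Alexander module, with its Farber–Levine pairing [11]. Theorem 1.1 rests on the fact that every local move preserves this torsion away from the zeros of one polynomial.

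Torsion does not suffice for Theorem 1.2, since cross-ring-moves destroy it. There we use the dual of the cup product of $\widetilde X$, at eigenvalues of the covering translation that are not roots of any integer polynomial with few terms.

We do not settle the following cases.

**Problem 1.6.** Does Theorem 1.2 hold for $n=2$? Does Theorem 1.1 hold for moves that may reverse the orientation of part of the knot outside the ball?

In §2 we collect facts on infinite cyclic covers. Theorem 1.1 is proved in §3, Theorems 1.2 and 1.3 in §4, and Theorem 1.5 in §5. The appendix constructs two polynomials needed in §4.

## 2. Infinite cyclic covers and the coproduct

Put $\Lambda=\mathbb Z[t^{\pm1}]$, where $t$ is the covering translation. For a compact manifold $X$, the $\Lambda$-modules $H_j(\widetilde X)$ are finitely generated. Milnor's exact sequence [8]
$$H_j(\widetilde X)\xrightarrow{\,t-1\,}H_j(\widetilde X)\to H_j(X)\to H_{j-1}(\widetilde X)$$
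shows that $H_j(\widetilde X)$ is $\Lambda$-torsion if $H_j(X;\mathbb Q)=0$. It also shows that knot exteriors and homology $S^1\times S^{m-1}$'s, $m\ge4$, are admissible.

We give the exterior of a closed oriented $K^n\subset S^{n+2}$ the class $\xi=\mathrm{lk}(\,\cdot\,,K)$. Suppose that $K_\pm$ differ by a move. Their exteriors split as $X_\pm=A\cup_\Sigma B_\pm$, where $B_\pm$ is the exterior of $T_\pm$ in $U$. Since $T_+-T_-$ bounds in $U$, we have $\xi_+|_A=\xi_-|_A$. Thus a move is a surgery whose complexity is bounded in terms of the move alone. In particular, **Theorem 1.3 implies Theorem 1.2.**

For $X=A\cup_\Sigma B$, excision gives the exact sequence
$$H_{j+1}(\widetilde X)\to H_{j+1}(\widetilde B,\widetilde\Sigma)\xrightarrow{\partial}H_j(\widetilde A)\to H_j(\widetilde X)\to H_j(\widetilde B,\widetilde\Sigma).\tag{2.1}$$

Except in §3, homology from now on has coefficients in $\mathbb F=\overline{\mathbb Q}$ unless we say otherwise. Put $R=\mathbb F[t^{\pm1}]$. Tensor products are over $\mathbb F$, and $t$ acts on them diagonally. The diagonal map of a space $Y$ gives a natural *coproduct*
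$$\Delta:H_2(Y)\to H_1(Y)\otimes H_1(Y).$$
Its values are antisymmetric. On a torus with circle classes $a,b$, its value is $\pm a\wedge b$, where $a\wedge b=a\otimes b-b\otimes a$.

Suppose that the elements of $\mathbb F^*$ have been divided into *small* and *big* numbers. We make different choices in §4 and §5. A finite dimensional $R$-module then splits as $M=M^{\rm small}\oplus M^{\rm big}$, according to the eigenvalues of $t$. For admissible $(X,\xi)$ put
$$E=H_1(\widetilde X)^{\rm big},$$
and let
$$I(X)\subset E\otimes E$$
be the image of $H_2(\widetilde X)^{\rm big}$ under $\Delta$ followed by the projection.

If $X=A\cup_\Sigma B$, let $H$ be the quotient of $H_1(\widetilde A)$ by the small part of its torsion submodule. Write $H=H_{\rm tor}\oplus H_{\rm fr}$, with $H_{\rm tor}$ torsion and $H_{\rm fr}$ free. We have natural maps
$$\Delta_A:H_2(\widetilde A)\to H\otimes H,\qquad \pi:H\to E .$$
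Note that $H$ and $\Delta_A$ depend only on $(A,\xi|_A)$.

**Lemma 2.1.** *Let $(X,\xi)$ be admissible. Suppose that the torsion submodule of $H_*(\widetilde B,\widetilde\Sigma)$ has only small eigenvalues. Then:*

1. *$\pi$ is surjective, and it is injective on $H_{\rm tor}$.*
2. *The image of $H_2(\widetilde A)$ in $H_2(\widetilde X)$ contains $H_2(\widetilde X)^{\rm big}$.*
3. *$(H\otimes H)/(H_{\rm tor}\otimes H_{\rm tor})$ is torsion free.*

**Proof.** For $j=1,2$, the last map of (2.1) kills $H_j(\widetilde X)^{\rm big}$. This gives (2) and the surjectivity of $\pi$. The kernel of $H_1(\widetilde A)\to H_1(\widetilde X)$ is the quotient of $H_2(\widetilde B,\widetilde\Sigma)$ by a torsion submodule. So it has no big torsion, and (1) follows.

For any $R$-module $M$, an $\mathbb F$-basis of $1\otimes M$ is an $R$-basis of $R\otimes M$. This gives (3). ∎

## 3. A necessary condition for unknotting by local moves

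In this section homology has integer coefficients. For a finitely generated $\Lambda$-module $M$ and a maximal ideal $\mathfrak m$, let $M[\mathfrak m^\infty]$ be the submodule of elements killed by a power of $\mathfrak m$. It is finite, and it is unchanged by localizing $M$ at $\mathfrak m$.

**Proposition 3.1.** *For a finite set $\mathcal M$ of local moves there is a nonzero $f\in\Lambda$ with the following property. Suppose that $K_\pm$ differ by a move of $\mathcal M$, that $1\le j\le n-1$, and that $H_j(K_\pm;\mathbb Q)=0$. Then, for every maximal ideal $\mathfrak m$ not containing $f$,*
$$H_j(\widetilde X_+)[\mathfrak m^\infty]\cong H_j(\widetilde X_-)[\mathfrak m^\infty].$$

**Proof.** Since $U$ is a ball, $H_1(B_\pm)$ is generated by meridians of $T_\pm$. Hence $\xi_\pm|_{B_\pm}$ is determined by the move, and only finitely many modules $H_i(\widetilde B_\pm,\widetilde\Sigma)$ occur. They are finitely generated over a Noetherian domain. We can therefore choose $f\ne0$ so that all of them become free after inverting $f$.

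Let $(K,X,B)$ be either of the two sides. By Alexander duality and Poincaré duality,
$$H_{j+1}(X;\mathbb Q)\cong H^{n-j}(K;\mathbb Q)\cong H_j(K;\mathbb Q)=0 .$$
So $H_{j+1}(\widetilde X)$ is torsion, and it maps to zero in any free module. Localizing (2.1) at $\mathfrak m$ gives an exact sequence
$$0\to F\to H_j(\widetilde A)_{\mathfrak m}\to H_j(\widetilde X)_{\mathfrak m}\to F',$$
with $F$ and $F'$ free.

The ring $\Lambda_{\mathfrak m}$ is regular local of dimension two. Hence both $\mathrm{Hom}(\Lambda/\mathfrak m^r,-)$ and $\mathrm{Ext}^1(\Lambda/\mathfrak m^r,-)$ vanish on free $\Lambda_{\mathfrak m}$-modules. Applying $\mathrm{Hom}(\Lambda/\mathfrak m^r,-)$ for all $r$, we obtain
$$H_j(\widetilde A)[\mathfrak m^\infty]\cong H_j(\widetilde X)[\mathfrak m^\infty].$$
The left side is the same for $K_+$ and $K_-$. ∎

Let $\Phi_k$ denote the $|k|$-th cyclotomic polynomial.

**Lemma 3.2.** *Suppose that $|k|\ge2$ and that $\Phi_k$ does not divide $f$. Then there are a 1-knot $J$ and a maximal ideal $\mathfrak m\not\ni f$ such that the first Alexander module $M$ of $\tau^kJ$ has $M[\mathfrak m^\infty]\neq0$.*

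**Proof.** The ideal $(\Phi_k,(t-1)f)$ contains a nonzero integer. Take a prime $p\equiv1\pmod k$ not dividing it, and a root $\zeta$ of $\Phi_k$ modulo $p$. Then $\mathfrak m=(p,t-\zeta)$ contains neither $t-1$ nor $f$. Choose $a\ge2$ with $a(\zeta-1)^2+\zeta\equiv0\pmod p$.

Let $J$ be a knot with Seifert matrix $\begin{pmatrix}1&1\\0&a\end{pmatrix}$. Its Alexander module is $\Lambda/(g)$, where $g=a(t-1)^2+t$. The group of $\tau^kJ$ is obtained from that of $J$ by making the $k$-th power of a meridian central. Hence
$$M=\Lambda/(g,\,t^k-1).$$
The polynomial $g$ is primitive, irreducible and not monic, so it is prime to $t^k-1$ over $\mathbb Q$. Thus $M$ is finite. It maps onto $\Lambda/\mathfrak m$, so $M[\mathfrak m^\infty]\ne0$. ∎

**Proof of Theorem 1.1.** Take $f$ from Proposition 3.1. Choose $k\ge2$ with $\Phi_k\nmid f$, and take $J$, $\mathfrak m$, $M$ from Lemma 3.2. Let $K$ be obtained from $\tau^kJ$ by spinning $n-2$ times.

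If a knot has exterior $X$ and meridian $\mu$, the exterior $X'$ of its spin is homotopy equivalent to $(X\times S^1)\cup(\mu\times D^2)$. In reduced homology this gives
$$H_j(\widetilde{X'})\cong H_j(\widetilde X)\oplus H_{j-1}(\widetilde X).$$
So $M$ is a direct summand of the $j$-th Alexander module of $K$ for every $1\le j\le n-1$. These modules vanish for the trivial knot, so Proposition 3.1 gives the second assertion.

The connected sums of $1,2,3,\dots$ copies of $K$ have groups $H_1(\widetilde X)[\mathfrak m^\infty]$ of different orders. This gives the first assertion. ∎

## 4. A necessary condition for unknotting by surgeries of bounded complexity

We may assume that $c\ge4$. Put
$$C=4c\,(c!)^2,\qquad D=c!\,C^c,\qquad d=D+c .$$
Call a Laurent polynomial *short* if it has integer coefficients and at most $c!$ terms. In this section a number is *small* if it is a root of a nonzero short polynomial. This condition is invariant under $\mathrm{Gal}(\mathbb F/\mathbb Q)$.

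Fix an extension $v$ to $\mathbb F$ of the 2-adic valuation. The following lemma is proved in the appendix.

**Lemma 4.1.** *There are distinct monic irreducible polynomials $f_1,f_2\in\mathbb Z[t]$, with nonzero roots $\lambda_1,\lambda_2$ respectively, for which the following hold. Here $\nu=\lambda_1\lambda_2$.*

1. *$f_1(1)=f_2(1)=1$, and $\prod(1-\alpha\beta)=1$, where $\alpha$ and $\beta$ run over the roots of $f_1$ and $f_2$ respectively.*
2. *$\lambda_1$, $\lambda_2$ and $\nu$ are big.*
3. *$\nu$ has conjugates $\nu_1,\dots,\nu_d$ with distinct valuations $v(\nu_i)$, and no ratio $\nu_i/\nu_j$ with $i\ne j$ is a quotient of two small numbers.*

**Definition.** An admissible pair $(X,\xi)$ has *property $P_N$* if there are $N$-dimensional subspaces $V_1,V_2\subset E$ such that $t=\lambda_i$ on $V_i$ and
$$a\wedge b\in I(X)\quad\text{for all }a\in V_1,\ b\in V_2 .$$

The exterior of the trivial knot and $S^1\times S^{n+1}$ both have $E=0$. So Theorem 1.3 follows from the next two propositions.

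**Proposition 4.2.** *Let $N>c$. Suppose that admissible pairs $(X_\pm,\xi_\pm)$ differ by a surgery of complexity at most $c$. If $X_+$ has $P_N$, so does $X_-$.*

**Proposition 4.3.** *For $n\ge3$ and $N\ge1$ there is an $n$-knot whose exterior has $P_N$ but not $P_{N+1}$. The same is true of the closed manifold obtained by surgery on it.*

**Proof of Proposition 4.3.** Write $f_i=t^m+\sum_{j<m}c_jt^j$. On the free group with basis $a_0,\dots,a_{m-1}$, consider the endomorphism
$$a_j\mapsto a_{j+1}\quad(j<m-1),\qquad a_{m-1}\mapsto a_0^{-c_0}\cdots a_{m-1}^{-c_{m-1}} .$$
Its abelianization is the companion matrix of $f_i$, which is nonsingular. Its image therefore has rank $m$, and it is injective because finitely generated free groups are Hopfian.

Let $(\Gamma_i,\varphi_i)$ be the free product of $N$ copies of this group with this endomorphism. Put $\varphi=\varphi_1\times\varphi_2$, and form the ascending HNN extension
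$$G=\langle\,\Gamma_1\times\Gamma_2,\ x\mid xyx^{-1}=\varphi(y)\,\rangle .$$
It is finitely presented.

By Lemma 4.1(1), $1-\varphi_*$ is invertible on $H_1(\Gamma_1\times\Gamma_2;\mathbb Z)$ and on
$$H_2(\Gamma_1\times\Gamma_2;\mathbb Z)=H_1(\Gamma_1;\mathbb Z)\otimes_{\mathbb Z}H_1(\Gamma_2;\mathbb Z).$$
The Wang sequence gives $H_1(G;\mathbb Z)=\mathbb Z$ and $H_2(G;\mathbb Z)=0$. If we kill $x$, the generators of each copy become a single element $a$ with $a^{f_i(1)}=1$. So $x$ normally generates $G$.

Kervaire [6] proved that a finitely presented group with $H_1=\mathbb Z$, $H_2=0$ and a single normal generator is the group of an $n$-knot for every $n\ge3$. Take such a knot for $G$, and let $X$ be its exterior or the result of surgery on it. In both cases $\pi_1X=G$.

The commutator subgroup $G'$ is the direct limit of $\Gamma_1\times\Gamma_2$ under $\varphi$. Over $\mathbb F$ the map $\varphi_*$ is invertible, so $H_*(G')=H_*(\Gamma_1\times\Gamma_2)$. We orient the knot so that $t=\varphi_*$.

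We have $H_1(\widetilde X)=H_1(G')$, and $H_2(\widetilde X)$ maps onto $H_2(G')$. Hence $a\wedge b$ is in the image of $\Delta$ for all $a\in H_1(\Gamma_1)$ and $b\in H_1(\Gamma_2)$. Let $V_i$ be the $\lambda_i$-eigenspace of $H_1(\widetilde X)$. It lies in $H_1(\Gamma_i)$ and has dimension exactly $N$. Since $\lambda_1,\lambda_2,\nu$ are big, $P_N$ holds. The property $P_{N+1}$ fails by dimension. ∎

We turn to Proposition 4.2. Let $X=A\cup_\Sigma B$ be admissible, where $(B,\Sigma)$ has at most $c$ simplices. Choose a lift of each simplex. The boundary matrices of $C_*(\widetilde B,\widetilde\Sigma)$ have at most $c$ rows and columns, and their entries are $0$ or $\pm t^i$. So all their minors are short. In particular the torsion of $H_*(\widetilde B,\widetilde\Sigma)$ has only small eigenvalues, and Lemma 2.1 applies.

Let $W$ be the module of antisymmetric tensors in the kernel of $\pi\otimes\pi:H\otimes H\to E\otimes E$. Put
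$$W_0=\Delta_A\big(\partial H_3(\widetilde B,\widetilde\Sigma)\big).$$
Since $\partial H_3(\widetilde B,\widetilde\Sigma)$ dies in $\widetilde X$, we have $W_0\subset W$. The main step is the following lemma.

**Lemma 4.4.** *The number $\nu$ is not an eigenvalue of $t$ on $W/W_0$.*

**Proof of Proposition 4.2, assuming Lemma 4.4.** We use the notation above for $X=X_+$. Let $V_1,V_2$ be as in $P_N$.

*Step 1. $V_1$ and $V_2$ lie in $\pi(H_{\rm tor})$.*

Let $Q$ be the image of
$$H_2(\widetilde A)\xrightarrow{\Delta_A}H\otimes H\longrightarrow (E\otimes E)/(\pi H_{\rm tor}\otimes\pi H_{\rm tor}).$$
By Lemma 2.1(3), this map kills the torsion of $H_2(\widetilde A)$. By (2.1), $H_2(\widetilde A)$ has rank at most $c$. So $Q$ is generated by $c$ elements over the principal ideal domain $R$, and its eigenspaces have dimension at most $c$. By Lemma 2.1(2), $Q$ contains the image of $I(X_+)$.

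Suppose that $a\in V_1$ is not in $\pi H_{\rm tor}$. Choose a linear form $\psi$ on $E$ with $\psi(a)=1$ which vanishes on $\pi H_{\rm tor}$ and on the generalized $\lambda_2$-eigenspace. Then $(\psi\otimes1)(a\wedge b)=b$ for $b\in V_2$. So the elements $a\wedge b$ form an $N$-dimensional space of $\nu$-eigenvectors in $Q$. This contradicts $N>c$. The same argument applies to $V_2$.

By Lemma 2.1(1), we may now regard $V_1$ and $V_2$ as subspaces of $H_{\rm tor}$.

*Step 2. If $a\in V_1$ and $b\in V_2$, then $y=a\wedge b\in H\otimes H$ lies in the image of $\Delta_A$.*

The $\nu$-eigenvector $(\pi\otimes\pi)y\in I(X_+)$ comes from a class in $H_2(\widetilde X_+)$ that is killed by $(t-\nu)^r$ for some $r\ge1$. Lift this class to $z\in H_2(\widetilde A)$. Then $w=\Delta_Az-y$ lies in $W$.

By (2.1), $(t-\nu)^rz$ lies in $\partial H_3(\widetilde B,\widetilde\Sigma)$. Since $(t-\nu)y=0$, we get $(t-\nu)^rw\in W_0$. Lemma 4.4 gives $w\in W_0$. Therefore $y=\Delta_Az-w$ is in the image of $\Delta_A$.

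*Step 3. Passing to $X_-$.*

Apply Lemma 2.1(1) to $X_-$. The spaces $V_1$ and $V_2$ inject into $H_1(\widetilde X_-)^{\rm big}$. By Step 2 and naturality, the image of each $a\wedge b$ comes from $H_2(\widetilde X_-)$. It is a $\nu$-eigenvector and $\nu$ is big, so it lies in $I(X_-)$. Thus $X_-$ has $P_N$. ∎

It remains to prove Lemma 4.4. We use a standard consequence of the Newton polygon. For any valuation on $\mathbb F$, the nonzero roots of a nonzero Laurent polynomial with at most $m$ terms have at most $m-1$ different valuations.

The *rank* of an element of $\mathbb F[t_1^{\pm1},t_2^{\pm1}]$ is the least number of products $g(t_1)h(t_2)$ of which it is the sum. It equals the rank of the matrix of coefficients.

**Lemma 4.5.** *Let $\delta\in\mathbb F[t_1^{\pm1},t_2^{\pm1}]$ be nonzero and of rank at most $D$. Then $t_1t_2-\nu_i$ divides $\delta$ for at most $D-1$ indices $i$.*

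**Proof.** Write $\delta=\sum_e t_1^e\,\delta_e(t_1t_2)$, and let $e$ be the largest index with $\delta_e\ne0$. Let $j_1<\dots<j_r$ be the exponents occurring in $\delta_e$. The coefficients in $\delta$ of the monomials $t_1^{j_a+e}t_2^{j_b}$ form a triangular $r\times r$ matrix with nonzero diagonal. So $r\le D$.

If $t_1t_2-\nu_i$ divides $\delta$, then $\delta_e(\nu_i)=0$. The $\nu_i$ have distinct valuations, so this happens at most $D-1$ times. ∎

**Proof of Lemma 4.4.** The Galois group acts semilinearly on $W/W_0$ and commutes with $t$. It is therefore enough to find one $\nu_i$ that is not an eigenvalue.

*Step 1. Short cycles and cocycles.*

By Cramer's rule, the kernel of a matrix over $\mathbb F(t)$ has a basis whose entries are zero or, up to sign, minors of the matrix. So we can choose:

- at most $c$ relative cycles $b_j\in C_3(\widetilde B,\widetilde\Sigma)$, with short coordinates, which span $H_3(\widetilde B,\widetilde\Sigma)$ over $\mathbb F(t)$;
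- $R$-linear cocycles $\omega_l:C_2(\widetilde B,\widetilde\Sigma)\to R$, with short values on simplices, which span $\mathrm{Hom}_R(H_2(\widetilde B,\widetilde\Sigma),\mathbb F(t))$.

Each $b_j$ involves at most $c\cdot c!$ simplices of $\widetilde B$. Put $\varepsilon_j=\Delta_A(\partial b_j)$. These elements generate a submodule of $W_0$ with torsion quotient.

In (2.1), the map $\partial:H_2(\widetilde B,\widetilde\Sigma)\to H_1(\widetilde A)$ has torsion kernel and cokernel. So there is a unique $R$-linear map $\phi_l:H\to\mathbb F(t)$ with $\phi_l\circ\partial=\omega_l$. The $\phi_l$ are jointly injective on $H_{\rm fr}$.

If $x\in\ker\pi$, then $g(t)x$ lies in the image of $\partial$ for some nonzero $g$ whose roots are all small. Hence:
$$\text{for }x\in\ker\pi,\text{ every pole of }\phi_l(x)\text{ in }\mathbb F^*\text{ is small.}\tag{4.1}$$

*Step 2. Test maps.*

Let $t$ act on $\mathbb F(t_1,t_2)$ as $t_1t_2$. We define two types of $R$-linear maps $\theta:H\otimes H\to\mathbb F(t_1,t_2)$.

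*Type I.* For $R$-linear maps $\phi,\phi':H\to R$ and $s\in\mathbb F^*$, put
$$\theta(x\otimes y)=\phi(x)(t_1/s)\cdot\phi'(y)(st_2).$$
The values are Laurent polynomials.

*Type II.* Let $E_\mu$ be a generalized eigenspace of $E$, with eigenvalue $\mu$. Let $\pi_\mu:H\to E_\mu$ be the projection, let $u$ be the covering translation acting on $E_\mu$, and let $\chi$ be a linear form on $E_\mu$. For a rational function $g$, the expression $g(tu^{-1})$ is an endomorphism of $\mathbb F(t)\otimes E_\mu$. Put
$$\theta(x\otimes y)=\chi\Big(\phi_l(x)(tu^{-1})\,\pi_\mu y\Big)\in\mathbb F(t),\qquad t=t_1t_2 .$$
Since $W\subset\ker\pi\otimes H+H\otimes\ker\pi$, statement (4.1) gives, for this $\theta$:
$$\text{if }w\in W\text{ and }\nu_i/\mu\text{ is big, then }\theta(w)\text{ has no pole at }t=\nu_i.\tag{4.2}$$

We claim that the test maps are jointly injective on $W$, even after setting $t_1=t$ and $t_2=1$. Suppose that they all kill $w\in W$ after this substitution.

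Since $s$ is arbitrary, type I shows that the component of $w$ in $H_{\rm fr}\otimes H_{\rm fr}$ vanishes. The map $g\otimes e\mapsto g(tu^{-1})e$ is injective on $\mathbb F(t)\otimes E_\mu$, because it is triangular for a $u$-invariant flag. So type II gives $(\phi_l\otimes\pi)w=0$ for all $l$.

By Lemma 2.1(1), the component of $w$ in $H_{\rm fr}\otimes H_{\rm tor}$ now vanishes. By antisymmetry, so does the component in $H_{\rm tor}\otimes H_{\rm fr}$. Finally $\pi\otimes\pi$ kills $w$ and is injective on $H_{\rm tor}\otimes H_{\rm tor}$. So $w=0$, as claimed. In particular, $W$ is torsion free.

*Step 3. Each $\theta(\varepsilon_j)$ is a Laurent polynomial of rank at most $C$.*

Order the vertices of $\widetilde B$. The cycle $\partial b_j$ involves at most $4c\cdot c!$ triangles of $\widetilde\Sigma$. Extend the natural map from 1-cycles of $\widetilde\Sigma$ to $H$ to a linear map $\rho$ on all 1-chains. The Alexander–Whitney formula gives
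$$\Delta_A\Big[\sum n_\sigma\sigma\Big]=\sum n_\sigma\,\rho(\sigma_{01})\otimes\rho(\sigma_{12}).$$
So $\varepsilon_j$ is a sum of at most $4c\cdot c!$ decomposable tensors. This settles type I.

For type II, we use $\mathbb F$-linear cochains on $\widetilde B$. Let $\alpha$ be an $\mathbb F(t)$-valued 1-cochain that agrees with $\phi_l$ on the 1-cycles of $\widetilde\Sigma$. Let $\beta$ be a 1-cocycle representing the natural map $H_1(\widetilde B)\to E_\mu$.

The coboundary $\mathrm d\alpha$ is a relative cocycle, and it agrees with $\omega_l$ on all relative 2-cycles. So the two are cohomologous relative to $\widetilde\Sigma$. Therefore
$$(\phi_l\otimes\pi_\mu)(\varepsilon_j)=(\alpha\cup\beta)(\partial b_j)=(\mathrm d\alpha\cup\beta)(b_j)=(\omega_l\cup\beta)(b_j).$$
If $b_j=\sum n_\sigma\sigma$, the right side is $\sum n_\sigma\,\omega_l(\sigma_{012})\otimes\beta(\sigma_{23})$. It is a sum of at most $c\,(c!)^2$ tensors of the form $t^m\otimes e$. Each contributes one monomial $\chi(u^{-m}e)(t_1t_2)^m$ to $\theta(\varepsilon_j)$. This settles type II.

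*Step 4. Choice of a conjugate.*

Renumber so that $\varepsilon_1,\dots,\varepsilon_r$ is a maximal $R$-independent subfamily of the $\varepsilon_j$. Here $r\le c$. By Step 2, there are test maps $\theta_1,\dots,\theta_r$ with
$$\delta=\det\big(\theta_h(\varepsilon_j)\big)_{1\le h,j\le r}\ne0 .$$
If $r=0$, put $\delta=1$. By Step 3, $\delta$ has rank at most $c!\,C^c=D$.

By Lemma 4.5, $t_1t_2-\nu_i$ divides $\delta$ for at most $D-1$ indices $i$. For each $\theta_h$ of type II, with eigenvalue $\mu$, Lemma 4.1(3) shows that $\nu_i/\mu$ is small for at most one index $i$. Since $d=D+c$, some index $i$ avoids all these cases. Fix it.

Let $w\in W$ represent a torsion element of $W/W_0$. Over $\mathbb F(t)$ we can write $w=\sum_{j\le r}g_j(t)\varepsilon_j$. By (4.2), no $\theta_h(w)$ has a pole along $t_1t_2=\nu_i$. The determinant $\delta$ does not vanish identically along that curve. By Cramer's rule, no $g_j$ has a pole at $\nu_i$.

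Thus the class of $w$ in $W/W_0$ is killed by a polynomial that does not vanish at $\nu_i$. So $\nu_i$ is not an eigenvalue on $W/W_0$. ∎

Proposition 4.2, Theorems 1.2 and 1.3, and Corollary 1.4 are now proved.

## 5. The proof of Theorem 1.5

**Proof of (1).** Suppose that $\mathcal S$ is infinite, and let $\mathcal M$ be a finite set of local moves. Take $f$ from Proposition 3.1. Some $k\in\mathcal S$ has $|k|\ge2$ and $\Phi_k\nmid f$. Lemma 3.2 gives a knot $\tau^kJ$ that is not $\mathcal M$-equivalent to the trivial knot.

For the converse it suffices to treat one value of $k$. We enclose the cross-ring-move of a twist-spun knot in a ball. Represent $J$ by an arc $\gamma\subset D^3$ joining the poles. Then
$$(S^4,\tau^kJ)=\big((D^3,\gamma)\times S^1\big)\cup_{\rho_k}\big((S^2,\text{poles})\times D^2\big),$$
where $\rho_k$ rotates $S^2\times\{\vartheta\}$ through the angle $k\vartheta$ about the polar axis.

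Consider a crossing change of $\gamma$. Let $O\subset S^2$ be a small round disc about the north pole. Take a small half-ball with base $O$, and join it to the ball of the crossing change by a thin tube missing $\gamma$. The union is a 3-ball $Y$ that meets $\gamma$ in three arcs. Up to a diffeomorphism fixing $O$, the tangles in $Y$ before and after the change are a standard pair, independent of $J$.

Since $Y\cong O\times[0,1]$, the space
$$U=(Y\times S^1)\cup_{\rho_k}(O\times D^2)$$
is a 4-ball. The two twist-spun knots agree outside $U$, and their intersections with $U$ depend only on $k$. So one local move realizes all crossing changes of $J$. Crossing changes untie $J$, and the twist spin of the trivial knot is trivial. ∎

**Proof of (2).** In this proof the small numbers are the roots of unity. We show that a cross-ring-move does not change the $R$-module $I(X)$.

Let $X=A\cup_\Sigma B$ be the exterior of the knot on either side of the move. Then $(B,\Sigma)=S^1\times(Y,P)$, where $Y$ is the exterior of a trivial 2-string tangle and $P$ is a sphere with four holes. Up to homotopy, $Y$ is $P$ with one 2-cell attached along a curve $\ell$. So $C_*(\widetilde B,\widetilde\Sigma)$ is equivalent to the complex
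$$R\xrightarrow{\,t^k-1\,}R$$
in degrees 3 and 2, where $k$ is the value of $\xi$ on the circle factor. Hence Lemma 2.1 applies.

We claim that $\Delta_A$ kills $\partial H_3(\widetilde B,\widetilde\Sigma)$. If $k\ne0$, this module is zero. If $k=0$, it is generated by a lift of the torus $S^1\times\ell$. The coproduct of that lift is $\pm e\wedge\tilde\ell$, where $e$ is the class of the circle factor of $\widetilde\Sigma=S^1\times\widetilde P$. Since $\widetilde P$ is connected, $te=e$. So $e=0$ in $H$, and the claim follows.

By (2.1), $\Delta_A$ therefore factors through the image of $H_2(\widetilde A)$ in $H_2(\widetilde X)$. This image is torsion and contains $H_2(\widetilde X)^{\rm big}$. By Lemma 2.1(3), the image of $\Delta_A$ lies in $H_{\rm tor}\otimes H_{\rm tor}$, on which $\pi\otimes\pi$ is injective. Consequently
$$I(X)\cong(\operatorname{Im}\Delta_A)^{\rm big}.$$
The right side is the same before and after the move.

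A Cappell–Shaneson 2-knot [2] is a fibered knot in a homotopy 4-sphere. Its fiber is the punctured 3-torus, and its monodromy is a matrix $\Psi\in SL_3(\mathbb Z)$ with $\det(\Psi-1)=\pm1$. Aitchison and Rubinstein [1] showed that such knots exist in the standard smooth $S^4$.

The characteristic polynomial of $\Psi$ is odd at $1$ and hence at $-1$. It has no rational root, so it is an irreducible cubic, and none of its roots is a root of unity. The eigenvalues on $H_2(\widetilde X)$ are the inverses of those on $H_1(\widetilde X)$. Thus all these eigenvalues are big. The coproduct of the punctured 3-torus is injective on $H_2$, so $I(X)\ne0$. For the trivial knot $I(X)=0$. ∎

## Appendix. The proof of Lemma 4.1

If $g\in\mathbb Z[t]$ has $g(0)=1$, then $g$ is invertible modulo $t^{d+1}$. So we can prescribe the coefficients of $1,t,\dots,t^d$ in $gh$ by choosing $h\in\mathbb Z[t]$ of degree at most $d$.

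Define integers $e_i$ by $e_d=0$ and $e_{i-1}-e_i=3^{d+1-i}$. Choose $h_1$ of degree at most $d$ with
$$(1-t)h_1\equiv\sum_{i=0}^d2^{e_i}t^i\pmod{t^{d+1}},$$
and put
$$f_1=t^{d+2}+5(1-t)h_1 .$$

Next let $g=(1-t)\,t^{d+2}f_1(1/t)$. It has degree $d+3$, and $g(0)=1$. Choose $h_2$ of degree at most $d$ with
$$gh_2\equiv\sum_{i=0}^d3^{(d-i)^2}t^i\pmod{t^{d+1}},$$
and put
$$f_2=t^{2d+4}+5gh_2 .$$

Both polynomials are monic, and both are irreducible by Eisenstein's criterion at 5. Their degrees differ. Let $\lambda_i$ be any root of $f_i$.

**Proof of (1).** Clearly $f_1(1)=f_2(1)=1$. If $f_1(\alpha)=0$, then $g(1/\alpha)=0$. Hence
$$\prod_{f_2(\beta)=0}(1-\alpha\beta)=\alpha^{2d+4}f_2(1/\alpha)=1 .$$

**Proof of (2).** By the Newton polygon at 2, the roots of $f_1$ have valuations
$$0,\ 0,\ 3,\ 3^2,\ \dots,\ 3^d .$$
The polynomial $f_2$ is monic with odd constant term, so all its roots have $v=0$. By its Newton polygon at 3, its roots have at least $d$ different 3-adic valuations.

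At any prime, the conjugates of a small number have fewer than $c!$ different valuations. Since $d>c!$, the numbers $\lambda_1$, $\lambda_2$ and $\nu$ are big.

**Proof of (3).** For $1\le i\le d$, choose a Galois automorphism $\sigma_i$ with $v(\sigma_i\lambda_1)=3^i$. Put $\nu_i=\sigma_i\nu$. Then $v(\nu_i)=3^i$.

Let $i\ne j$. For each $r$ with $1\le r\le d$, choose $\sigma$ with $v(\sigma\sigma_i\lambda_1)=3^r$. Since $\sigma\sigma_j\lambda_1$ is a different root of $f_1$, we have
$$v\big(\sigma(\nu_i/\nu_j)\big)=3^r-x,$$
where $x$ is $0$ or a power of 3 other than $3^r$. This number determines $r$, by the uniqueness of balanced ternary expansions. So the conjugates of $\nu_i/\nu_j$ have at least $d$ different valuations.

The conjugates of a quotient of two small numbers have fewer than $(c!)^2$ different valuations, and $(c!)^2<d$. ∎

## References

[1] I. R. Aitchison and J. H. Rubinstein, Fibered knots and involutions on homotopy spheres, *Contemp. Math.* 35 (1984), 1–74.

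[2] S. E. Cappell and J. L. Shaneson, There exist inequivalent knots with the same complement, *Ann. of Math.* 103 (1976), 349–353.

[3] F. Hosokawa and A. Kawauchi, Proposals for unknotted surfaces in four-spaces, *Osaka J. Math.* 16 (1979), 233–248.

[4] L. H. Kauffman, *Formal Knot Theory*, Princeton University Press, 1983.

[5] L. H. Kauffman and E. Ogasa, Local moves on knots and products of knots, arXiv:1210.4667.

[6] M. A. Kervaire, Les nœuds de dimensions supérieures, *Bull. Soc. Math. France* 93 (1965), 225–271.

[7] S. V. Matveev, Generalized surgeries of three-dimensional manifolds and representations of homology spheres, *Mat. Zametki* 42 (1987), 268–278.

[8] J. Milnor, Infinite cyclic coverings, *Conference on the Topology of Manifolds*, Prindle, Weber & Schmidt, 1968, 115–133.

[9] E. Ogasa, The intersection of spheres in a sphere and a new geometric meaning of the Arf invariant, arXiv:math/0003089.

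[10] E. Ogasa, Ribbon-moves of 2-links preserve the $\mu$-invariant of 2-links, arXiv:math/0004008.

[11] E. Ogasa, Ribbon-moves of 2-knots: the Farber–Levine pairing and the Atiyah–Patodi–Singer–Casson–Gordon–Ruberman $\widetilde\eta$-invariants of 2-knots, arXiv:math/0004007.

[12] E. Ogasa, Introduction to high dimensional knots, arXiv:1304.6053.

[13] E. C. Zeeman, Twisting spun knots, *Trans. Amer. Math. Soc.* 115 (1965), 471–495.
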